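\documentclass[amsmath,amssymb,prd]{revtex4}
\usepackage{bm}

\begin{document}

\title{Hydrodynamic Excitations of Chiral Matter at Arbitrary Magnetic Field and the No-Drag Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gapless excitations of a chiral fluid with $N$ conserved charges in a homogeneous external magnetic field of arbitrary strength, for every direction of propagation and with dissipation included. A finite boost relates the whole spectrum in the laboratory frame to the one in the Landau-Lifshitz (LL) frame. Near the plane perpendicular to the field, the usual expansion at a fixed angle fails. There we find a branch $\omega=v_*k_z-i(\kappa k_\perp^4+\gamma k_z^2/k_\perp^2)$ which outlives the sound and chiral magnetic waves. We determine its three coefficients to all orders in the magnetic field. The velocity $v_*$ is the cubic anomaly coefficient times the field, divided by the isothermal susceptibility. In a vector magnetic field the branch is therefore exactly at rest in the no-drag frame, while in the LL frame it drifts with minus the velocity of the boost. We then obtain the late-time profile of a localized perturbation. Its charge density decays as $t^{-5/4}$ for exactly one inertial observer, and at least as fast as $t^{-3/2}$ for all others. Finally, we show that in a neutral plasma the anomaly overdamps the charge waves inside a paraboloid in momentum space and changes the decay of electric charge from $t^{-1}$ to $t^{-5/4}$.
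\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Triangle anomalies leave a macroscopic imprint on a system of chiral fermions. In a magnetic field they generate equilibrium currents of charge and energy \cite{SonSurowka,NeimanOz}, and these currents support new gapless excitations, such as the chiral magnetic wave (CMW) \cite{KharzeevYee} and the chiral Alfv\'en wave \cite{Yamamoto}. They also make the rest frame of the fluid ambiguous. The Landau-Lifshitz (LL) frame, in which no energy flows, differs from the frame in which a static impurity feels no drag \cite{RajagopalSadofyev,StephanovYee}.

The CMW was derived from chiral kinetic theory in \cite{SYY}, with energy and momentum frozen. Abbasi, Taghinavaz and Naderi \cite{ATN} included these perturbations and computed all six modes of a gas of right- and left-handed Weyl fermions. They showed that a boost along the field maps their modes to those of the LL frame \cite{AADT}. The frame dependence of such velocities had also been noticed in \cite{Kalaydzhyan}. The results of \cite{ATN} hold to first order in the field, for waves parallel to the field and without dissipation. At that level the two frames are on an equal footing, and nothing in the spectrum prefers one of them.

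Hydrodynamics in a strong external field has been developed by Hernandez and Kovtun \cite{HK} and, for one anomalous charge, by Ammon {\it et al.} \cite{Ammon17,Ammon20}. Ref.~\cite{Ammon20}, which is the closest earlier work, computes the modes of first order hydrodynamics with some of the transport coefficients omitted. At a fixed angle $\theta\neq\pi/2$ to the field it finds three waves with damping of order $k^2$. At $\theta=\pi/2$ it finds, as does \cite{HK}, two diffusive modes and one with $\omega\propto-ik^4$. These two expansions do not match as $\theta\to\pi/2$. A similar mismatch is known for dynamical fields \cite{Hoult}. Neither expansion determines the fate of a localized perturbation, because the least damped wave vectors lie between them.

In the first part of this paper we describe the gapless spectrum uniformly in the angle. We allow any number of charges, any equation of state, any field strength and all terms of the derivative expansion. Our main result is the least damped branch, \eqref{slow}, which lives at $|k_z|\ll k_\perp^2$. Its velocity and the coefficient $\gamma$ are, to our knowledge, new, as are the consequences that we draw from them.

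In the second part we return to the hydrodynamic frames. We extend the boost of \cite{ATN} to all orders in the field and show that the spectrum does prefer a frame. In a vector magnetic field the least damped branch is at rest in the no-drag frame. It carries all the charge of a localized perturbation and dominates it at late times. The velocity of the boost can thus be read off from the drift of a charge cloud, without any impurity.

Several ingredients have a history outside chiral matter. The link between the $k^4$ mode and magnetic translations was explained in two dimensions in \cite{GLN}. Since the Lorentz force resembles the Coriolis force, there are also analogies with rotating fluids. The density \eqref{ntilde} plays the role of the potential vorticity, the scaling $k_z\sim k_\perp^3$ is that of the steady shear layers of \cite{Stewartson,MooreSaffman}, and quartic damping in compressible rotating flow was studied in \cite{FujiiWatanabe}.

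The plan is as follows. Section \ref{sec2} collects the equilibrium data. In section \ref{sec3} we derive the linearized equations and their modes, and in section \ref{sec4} we boost them to the LL frame. Section \ref{sec5} treats the late-time evolution. In section \ref{sec6} we specialize to a neutral plasma and check the result against a solvable set of equations. We conclude in section \ref{sec7}. The error estimates are proved in the Appendix.

\section{Chiral Matter in a Magnetic Field of Arbitrary Strength}\label{sec2}

Consider a relativistic system with $N$ conserved currents $J_a^\mu$. One of them, labelled $Q$, couples to a non-dynamical field $\mathbf B=B\hat{\mathbf z}$ with $B>0$. Several parallel fields reduce to this case by a change of basis of the charges. There is no electric field, so
\begin{equation}\label{cons}
\partial_\mu T^{\mu\nu}=F^{\nu\lambda}J_{Q\lambda},\qquad \partial_\mu J_a^\mu=0 .
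\end{equation}
We denote the symmetric anomaly coefficients by $C_{abc}$, and call the field a vector field when $C_{QQQ}=0$. The system of \cite{ATN} has a vector and an axial charge, with $Q=V$ and $C_{VVA}=\mathcal C=1/2\pi^2$.

\subsection{Global Equilibrium State}

The homogeneous equilibrium states are given by $\exp[-(H-\mu_aN_a)/T]$ and its boosts along $z$. The frame in which the state has this unboosted form is the laboratory (Lab) frame of \cite{ATN}, which is the no-drag frame \cite{StephanovYee}. In it,
\begin{equation}\label{eq}
T^{00}=\epsilon,\quad T^{zz}=p,\quad T^{0z}=\xi,\quad J_a^0=n_a,\quad J_a^z=\frac{\partial\xi}{\partial\mu_a},\qquad
\xi=\frac B2\left(C_{Qab}\,\mu_a\mu_b+\mathcal D_QT^2\right).
\end{equation}
Here $p(T,\mu_a,B)$ is the thermodynamic pressure, and the constant $\mathcal D_Q$ is fixed by the mixed gravitational anomaly. The form of $\xi$ is a known result \cite{Banerjee,JLY,Ammon20}, and it is exact in $B$. Indeed, only the Chern-Simons terms of the partition function respond to a constant $A_z$ or $g_{0z}$, and their response is linear in $B$.

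For the Weyl gas, all the functions in \eqref{eq} are explicit. Each handedness $h=R,L$ has particles and antiparticles, $e=\pm1$, in Landau levels of energy $E_l=\sqrt{p_z^2+2lB}$, with $B/2\pi$ states per unit area. In the level $l=0$, right-handed states have $p_z>0$ and left-handed states have $p_z<0$. With $\mu_{R,L}=\mu_V\pm\mu_A$, and omitting a vacuum term that plays no role below,
\begin{eqnarray}
p&=&p_R+p_L+\frac{BT}{4\pi^2}\sum_{h,e}\sum_{l\ge1}\int dp_z\,\ln\left(1+e^{-(E_l-e\mu_h)/T}\right),\label{weyl}\\
\xi&=&p_R-p_L,\qquad p_h=B\left(\frac{\mu_h^2}{8\pi^2}+\frac{T^2}{24}\right).
\end{eqnarray}
The higher levels do not contribute to $\xi$, since they are symmetric under $p_z\to-p_z$.

\subsection{Local Equilibrium State}

Let $\mu_I=(T,\mu_a)$, and let subscripts $I,J$ on $p$ and $\xi$ denote derivatives with respect to these variables at fixed $B$. Then $n_I\equiv p_I=(s,n_a)$, $w\equiv\epsilon+p=\mu_In_I$ and $2\xi=\mu_I\xi_I$. The $N+2$ conserved densities and their conjugate fields are
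\begin{equation}
\rho=\left(\frac{\delta T^{00}-\mu_a\delta J_a^0}{T},\ \delta J^0_a,\ \delta T^{0z}\right),\qquad \phi=(\delta T,\ \delta\mu_a,\ \delta v),
\end{equation}
where $\delta v$ is a small velocity along $z$. Varying \eqref{eq} and boosting by $\delta v$, we find
\begin{eqnarray}
&&\delta T^{00}=\delta\epsilon+2\xi\,\delta v,\qquad \delta T^{0z}=\delta\xi+w\,\delta v,\qquad \delta T^{zz}=\delta p+2\xi\,\delta v,\nonumber\\
&&\delta J_a^0=\delta n_a+\xi_a\,\delta v,\qquad\ \delta J_a^z=\delta\xi_a+n_a\,\delta v .
\end{eqnarray}
Since $\xi$ is quadratic, $\delta\xi=\mu_I\delta\xi_I$. The densities and their fluxes along $z$ are therefore $\rho=\chi\phi$ and $j^z=\mathcal A\phi$, with the symmetric matrices
\begin{equation}\label{chiA}
\chi=\begin{pmatrix}p_{IJ}&\xi_I\\ \xi_J&w\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}\xi_{IJ}&n_I\\ n_J&2\xi\end{pmatrix}.
\end{equation}
We write $e_Q$ for the direction in which only $\delta\mu_Q$ is non-zero, and $\chi_Q=e_Q\cdot\chi e_Q=(\partial n_Q/\partial\mu_Q)_{T,\mu_{b\ne Q}}$.

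For the Weyl gas, the perturbation of the Fermi distribution $f$ is $-f'\vartheta$, where $f'=\partial f/\partial E$ and $\vartheta=(E-e\mu_h)\delta T/T+e\,\delta\mu_h+p_z\delta v$. Summing over states per unit volume gives
\begin{equation}\label{kin}
\phi\cdot\chi\phi=\sum(-f')\,\vartheta^2,\qquad \phi\cdot\mathcal A\phi=\sum(-f')\,\frac{p_z}{E}\,\vartheta^2 .
\end{equation}
In the level $l=1$ we have $|p_z|<E$, and $\vartheta$ vanishes identically only if $\phi=0$. Hence $\chi>0$ and $\chi\pm\mathcal A>0$.

\section{Linearized Equations and Their Modes}\label{sec3}

\subsection{Conservation Equations}

At fixed $B$ the transverse momentum is not conserved. The two chiral Alfv\'en modes of \cite{ATN} have the gap $\pm n_QB/w$ at weak field, and at zero density they relax at a rate $\sigma B^2/w$, with $\sigma$ the conductivity \cite{HK}. The gapless spectrum thus has $N+2$ branches. We study it under the following assumptions.

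\begin{itemize}
\item[(A1)] The state is thermodynamically stable, $\chi>0$.
\item[(A2)] The densities $\rho$ are the only slow variables. At linear order, every component of $T^{\mu\nu}$ and $J^\mu_a$ is given by a derivative expansion in $\rho$ which is covariant under rotations about $\mathbf B$ and converges at small $\bm k$. Time derivatives are removed with the equations of motion, and loop corrections due to thermal fluctuations are not included.
\end{itemize}

Out of equilibrium we define $\phi=\chi^{-1}\rho$. Let $q=|\bm k_\perp|$ and $r=|k_z|+q^2$. By (A2), the equations for a plane wave $e^{-i\omega t+i\bm k\cdot\mathbf x}$ depend analytically on $k_z$ and $q^2$:
\begin{equation}\label{M}
\chi\,\partial_t\phi+M(\bm k)\phi=0,\qquad M=ik_z\mathcal A+q^2\Sigma+O(r^2).
\end{equation}
The real matrix $\Sigma$ contains the transverse conductivities, defined by
\begin{equation}
j^i=-\Sigma\,\partial_i\phi-\Sigma_H\,\epsilon^{ij}\partial_j\phi,\qquad i,j=x,y.
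\end{equation}
The Hall term has no divergence and drops out. The second law requires $\Sigma+\Sigma^T\ge0$. Note that \eqref{M} involves only $T^{00}$, $T^{0z}$ and $J_a^0$, so it does not depend on how the fluid velocity is defined.

\subsection{Constraint from the Transverse Momentum}

Although it is not conserved, the transverse momentum constrains $M$. Its equation is
\begin{equation}
\partial_tT^{0i}+\partial_jT^{ji}+\partial_zT^{zi}=B\,\epsilon^{ij}J_Q^j .
\end{equation}
Taking the curl and using $\partial_\mu J^\mu_Q=0$, we obtain the exact relation
\begin{equation}\label{ntilde}
\partial_t\tilde n+\partial_z\left(J_Q^z-\frac1B\epsilon^{ij}\partial_iT^{zj}\right)=\frac1B\epsilon^{ij}\partial_i\partial_lT^{lj},\qquad
\tilde n=J_Q^0-\frac1B\epsilon^{ij}\partial_iT^{0j}.
\end{equation}
For $\bm k=(q,0,0)$ it reads
\begin{equation}\label{ward}
\partial_t\tilde n=-\frac{q^2}{B}\,T^{xy}.
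\end{equation}
The fields $\phi$ are scalars under rotations about $\mathbf B$. A transverse vector built from them is therefore $O(q)$, and a traceless symmetric tensor is $O(q^2)$. It follows that $\tilde n-J_Q^0=O(q^2)\phi$, so we may use $\tilde n$ in place of $J_Q^0$ without changing $\mathcal A$ or $\Sigma$. We do so from now on. It also follows that the right side of \eqref{ward} is $O(q^4)\phi$. Thus the whole $Q$ row of $M$ is $O(q^4)$ at $k_z=0$, and $\Sigma^Te_Q=0$.

The non-negative matrix $\Sigma+\Sigma^T$ now has a vanishing $QQ$ entry, so its $Q$ column vanishes as well. We conclude that
\begin{equation}\label{null}
\Sigma\,e_Q=\Sigma^Te_Q=0 .
\end{equation}

Next we compute $M_{QQ}=m\,q^4+O(q^6)$ at $k_z=0$, by the method of Kadanoff and Martin \cite{KM}. By \eqref{ward}, the symmetrized correlators obey $\omega^2S_{\tilde n\tilde n}=q^4S_{xy,xy}/B^2$. As $q\to0$ and then $\omega\to0$, the Kubo formula gives $S_{xy,xy}\to2T\eta_\perp$, where $\eta_\perp$ is the shear viscosity in the transverse plane. In the same limit the hydrodynamic poles give
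\begin{equation}
S_{\tilde n\tilde n}=2T\,{\rm Re}\left[\chi(-i\omega\chi+M)^{-1}\chi\right]_{QQ}\ \to\ \frac{2T\,m\,q^4}{\omega^2}.
\end{equation}
Corrections of order $q^2$ to the residues multiply the $Q$ row of $M$ and enter only at order $q^6$. Hence
\begin{equation}\label{m}
m=\eta_\perp/B^2 .
\end{equation}
This agrees with the quartic mode found in first order hydrodynamics \cite{HK,Ammon20}, and shows that higher orders do not change it.

Our last assumption is that no further dissipative coefficient vanishes by accident. Let $\Sigma'$ be $\Sigma$ with its $Q$ row and column removed.
\begin{itemize}
\item[(A3)] We have $\eta_\perp>0$ and $\Sigma'+\Sigma'^T>0$, and every wave with $\bm k\parallel\mathbf B$ is damped at order $k_z^2$. For waves of equal velocity, this means that their damping matrix has a positive definite symmetric part.
\end{itemize}

\subsection{Hydro Modes}

The two leading terms in \eqref{M} are comparable when $|k_z|\sim q^2$. There are accordingly three regimes.

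\medskip\noindent$\bullet$ \textbf{Sound and chiral magnetic heat waves, $q^2\ll|k_z|$:}
\newline
This regime contains every fixed angle $\theta\ne\pi/2$ as $k\to0$. The velocities $v_j$ are the $N+2$ roots of
\begin{equation}\label{vel}
\det(\mathcal A-v\chi)=0 .
\end{equation}
They are real by (A1). For the Weyl gas, \eqref{kin} gives $|v_j|<1$ at any $B$. If $v_j$ is a simple root with eigenvector $\phi_j$, first order perturbation theory gives, at fixed angle,
\begin{equation}\label{fixed}
\omega_j=v_jk_z-i\left(\Gamma_j^\parallel k_z^2+\Gamma_j^\perp q^2\right)+O(k^3),\qquad \Gamma^\perp_j=\frac{\phi_j\cdot\Sigma\phi_j}{\phi_j\cdot\chi\phi_j},
\end{equation}
where $\Gamma_j^\parallel>0$ is the damping along the field. This is the form found for $N=1$ in \cite{Ammon20}.

As a check, consider sound in a conformal fluid at weak field. At $B=0$ we have $p_{IJ}\mu_J=3n_I$, so that $\phi=(v\mu_I,1)$ with $v^2=1/3$, and $\phi\cdot\chi\phi=2w$. The terms of $\phi\cdot(\mathcal A-v\chi)\phi$ linear in $B$ add up to $2\xi(1-v^2)$. Thus $v=\pm1/\sqrt3+2\xi/3w$, in agreement with the kinetic result of \cite{ATN}.

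\medskip\noindent$\bullet$ \textbf{Crossover, $|k_z|\sim q^2$:}
\newline
Here all the frequencies are of order $q^2$, and to leading order they solve
\begin{equation}\label{cross}
\det\left(-i\omega\chi+ik_z\mathcal A+q^2\Sigma\right)=0 .
\end{equation}

\medskip\noindent$\bullet$ \textbf{The slow mode, $|k_z|\ll q^2$:}
\newline
By \eqref{null} and (A3), $N+1$ modes are now damped at a rate of order $q^2$. The remaining one has $\phi\simeq e_Q$. Define
\begin{equation}\label{vg}
v_*=\frac{\mathcal A_{QQ}}{\chi_Q},\qquad g=(\mathcal A-v_*\chi)\,e_Q .
\end{equation}
The $Q$ component of $g$ vanishes, and we use the same letter for its other $N+1$ components. From \eqref{chiA} these are
\begin{equation}\label{g}
g_T=-v_*\,p_{TQ},\qquad g_b=BC_{QQb}-v_*\,p_{bQ}\quad(b\ne Q),\qquad g_v=n_Q-v_*\,\xi_Q .
\end{equation}
Set $\omega=v_*k_z+\delta\omega$ and $\phi=(\delta\mu_Q,\phi')$. Keeping the leading term of each block of \eqref{M}, we have
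\begin{eqnarray}
\left(\frac{\eta_\perp}{B^2}q^4-i\chi_Q\,\delta\omega\right)\delta\mu_Q+ik_z\,g\cdot\phi'&=&0,\\
ik_z\,g\,\delta\mu_Q+q^2\Sigma'\phi'&=&0 .
\end{eqnarray}
Eliminating $\phi'$ gives our main result,
\begin{equation}\label{slow}
\boxed{\ \omega_*=v_*k_z-i\left(\kappa\,q^4+\gamma\,\frac{k_z^2}{q^2}\right)+O\!\left(\frac{|k_z|^3}{q^4}+|k_z|q^2+q^6\right)\ }
\end{equation}
with
\begin{equation}\label{coef}
\boxed{\ v_*=\frac{C_{QQQ}\,B}{\chi_Q},\qquad \kappa=\frac{\eta_\perp}{B^2\chi_Q},\qquad \gamma=\frac{g\cdot\Sigma'^{-1}g}{\chi_Q}\ }
\end{equation}
The error term is established in the Appendix. The two damping terms balance at $|k_z|\sim q^3$, where the error is smaller than they are by a factor of $q$. By (A3), $\kappa>0$, and $\gamma>0$ if and only if $g\ne0$. No expansion in $B$ has been made.

In a vector magnetic field these expressions simplify to
\begin{equation}\label{vector}
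v_*=0,\qquad (g_T,\ g_b,\ g_v)=(0,\ BC_{QQb},\ n_Q).
\end{equation}
So $\gamma>0$ whenever the fluid is charged or some $C_{QQb}$ is non-zero. For the system of \cite{ATN}, this holds in every equilibrium state.

The origin of $\gamma$ is simple. A gradient of $\mu_Q$ along the field accelerates a charged fluid, and it also builds up axial charge through the chiral separation effect. Longitudinal momentum and axial charge are both conserved, so they can relax only by diffusing across the field, at a rate proportional to $q^2$. Both drive an electric current along $\mathbf B$. The effective longitudinal conductivity is therefore $\chi_Q\gamma/q^2$.

For a single anomalous charge, $v_*$ is the CMW velocity of Kharzeev and Yee \cite{KharzeevYee}. At finite density their formula does not in general solve \eqref{vel}, because the charge mixes with energy and momentum. Equation \eqref{coef} shows that it is nevertheless the exact velocity of the slow mode, provided that the susceptibility is the isothermal one.

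\section{Modes in the Landau-Lifshitz Frame from Those in the Lab Frame}\label{sec4}

We have seen that a redefinition of the fluid velocity does not affect \eqref{M}. What distinguishes the two frames is the equilibrium state that is called at rest. In the LL frame it is the state with $T^{0z}=0$.

An observer moving along $z$ with velocity $\beta$ sees the energy flux $[(1+\beta^2)\xi-\beta w]/(1-\beta^2)$ in the state \eqref{eq}. This vanishes for some $|\beta|<1$ when $w>2|\xi|$, and then
\begin{equation}\label{beta}
\beta=\frac{2\xi}{w+\sqrt{w^2-4\xi^2}} .
\end{equation}
The Weyl gas always meets this condition, since $w\pm2\xi=\sum f\,(E\pm p_z)^2/E>0$. At weak field, \eqref{beta} reduces to the boost $\xi/w$ of \cite{ATN}. When only the lowest Landau level is occupied, it tends to $(\sqrt{p_R}-\sqrt{p_L})/(\sqrt{p_R}+\sqrt{p_L})$, which can be arbitrarily close to the speed of light.

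A boost along $\mathbf B$ leaves $F_{\mu\nu}$ invariant, so it maps solutions around one state to solutions around the other. Every mode, gapped or gapless, is therefore transformed by
\begin{equation}\label{lorentz}
\omega=\frac{\omega'+\beta k_z'}{\sqrt{1-\beta^2}},\qquad k_z=\frac{k_z'+\beta\omega'}{\sqrt{1-\beta^2}},\qquad q=q',
\end{equation}
where primes refer to the LL frame. Substituting \eqref{lorentz} into \eqref{slow} and solving for $\omega'$ to the same accuracy, we get
\begin{equation}
\omega_*'=\frac{v_*-\beta}{1-\beta v_*}\,k_z'-i\left(\frac{\kappa}{d}\,q^4+\frac{\gamma}{d^3}\,\frac{k_z'^2}{q^2}\right),\qquad d=\frac{1-\beta v_*}{\sqrt{1-\beta^2}} .
\end{equation}
Table \ref{tab} compares the two frames.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline\hline
Quantity & Lab (no-drag) frame & Landau-Lifshitz frame\\
\hline\hline
Velocities at fixed angle & $v_j$ & $(v_j-\beta)/(1-\beta v_j)$\\
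\hline
Velocity of the slow mode & $0$ & $-\beta$\\
\hline
Damping of the slow mode & $\ \kappa q^4+\gamma k_z^2/q^2\ $ & $\ (1-\beta^2)^{1/2}\kappa q^4+(1-\beta^2)^{3/2}\gamma k_z'^2/q^2\ $\\
\hline\hline
\end{tabular}
\caption{Gapless modes in a vector magnetic field of arbitrary strength.}
\label{tab}
\end{table}

\section{The Longest-Lived Excitation is at Rest in the No-Drag Frame}\label{sec5}

The slow mode occupies a narrow region of momentum space, so we must check that it controls the evolution in real space. Consider an initial perturbation of total charge $\Delta Q$ whose Fourier transform is smooth and supported in a small ball $|\bm k|\le k_0$. Shorter waves lie outside hydrodynamics, and do not affect what follows as long as they relax exponentially.

Suppose first that $g\neq0$. We prove in the Appendix that, uniformly in $\mathbf x$ as $t\to\infty$,
\begin{equation}\label{asym}
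\phi(t,\mathbf x)=\frac{\Delta Q}{\chi_Q}\,G(t,\mathbf x)\,e_Q+O(t^{-3/2}),\qquad
\delta J_Q^0(t,\mathbf x)=\Delta Q\;G(t,\mathbf x)+O(t^{-3/2}),
\end{equation}
where
\begin{equation}\label{G}
G(t,\mathbf x)=\int\frac{d^3k}{(2\pi)^3}\exp\left[i\bm k\cdot\mathbf x-iv_*k_zt-t\left(\kappa q^4+\gamma\frac{k_z^2}{q^2}\right)\right].
\end{equation}
The integral over $k_z$ is Gaussian. Doing it and setting $q=(\kappa t)^{-1/4}u$, we find
\begin{equation}\label{profile}
G=\frac{\Phi(R,Z)}{4\pi^{3/2}\,\gamma^{1/2}\kappa^{3/4}\;t^{5/4}},\qquad
\Phi(R,Z)=\int_0^\infty du\,u^2J_0(uR)\,e^{-u^4-u^2Z^2},
\end{equation}
with
\begin{equation}
R=\frac{|\mathbf x_\perp|}{(\kappa t)^{1/4}},\qquad Z=\frac{z-v_*t}{2\gamma^{1/2}\kappa^{1/4}\,t^{3/4}} .
\end{equation}
The charge thus forms a column along the field, whose width grows as $t^{1/4}$ and whose length grows as $t^{3/4}$. At its center $\Phi(0,0)=\Gamma(3/4)/4$, so
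\begin{equation}\label{tail}
\boxed{\ \delta J_Q^0(t,v_*t\,\hat{\mathbf z})=\frac{\Gamma(3/4)}{16\pi^{3/2}}\,\frac{\Delta Q}{\gamma^{1/2}\kappa^{3/4}}\;t^{-5/4}+O(t^{-3/2})\ }
\end{equation}

Now follow any other inertial observer, $\mathbf x=\mathbf Ut$. If $U_z\ne v_*$, then $|Z|$ grows as $t^{1/4}$, and the bound $|\Phi|\le\sqrt\pi/(4|Z|^3)$ gives $G=O(t^{-2})$. If $\mathbf U_\perp\ne0$, then $R$ grows as $t^{3/4}$, and the bound $|J_0(x)|\le x^{-1/2}$ gives $G=O(t^{-13/8})$. In both cases the full perturbation is $O(t^{-3/2})$.

Combining this with \eqref{vector}, we reach the following statement. \textbf{In a vector magnetic field of any strength, with $g\neq0$ and $\Delta Q\ne0$, exactly one inertial velocity sees the charge decay more slowly than $t^{-3/2}$. It is the velocity of the no-drag frame.} In the LL frame the column drifts with velocity $-\beta$, given by \eqref{beta}. When $C_{QQQ}\ne0$, it moves relative to the no-drag frame with velocity $v_*$.

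The remaining case is $g=0$, in which $v_*$ is itself a root of \eqref{vel}. Examples are a neutral fluid without anomalies and a single Weyl fermion at zero density. If this root is simple, the slow mode exists at all angles and takes the form
\begin{equation}\label{degenerate}
\omega_*=v_*k_z+b\,k_zq^2-i\left(D_0k_z^2+\kappa q^4\right)+O(r^3),
\end{equation}
with $b$ real and $D_0>0$. As shown in the Appendix, \eqref{tail} is then replaced by
\begin{equation}\label{tail1}
\delta J_Q^0(t,v_*t\,\hat{\mathbf z})=\frac{\Delta Q}{16\pi\sqrt{D_0\kappa+b^2/4}}\;t^{-1}+o(t^{-1}).
\end{equation}

\section{The Neutral Plasma: Comparison with First Order Hydrodynamics}\label{sec6}

\subsection{Fate of the Chiral Magnetic Wave}

Take the system of \cite{ATN} at $\mu_V=\mu_A=0$, with interactions that respect parity and charge conjugation. Charge conjugation combined with $x\to-x$ preserves $\mathbf B$, $k_z$ and $q$. It reverses $\delta\mu_V$ and $\delta\mu_A$, but not $\delta T$ or $\delta v$. The two charges therefore decouple from energy and longitudinal momentum at any $B$.

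In the charge sector, parity makes $\chi$ diagonal, and \eqref{null} gives $\Sigma={\rm diag}(0,\sigma_A)$, where $\sigma_A$ is the transverse axial conductivity. Equation \eqref{cross} then yields
\begin{equation}\label{cmw}
\omega_\pm=-\frac{i\sigma_Aq^2}{2\chi_A}\pm\sqrt{\frac{\mathcal C^2B^2k_z^2}{\chi_V\chi_A}-\frac{\sigma_A^2q^4}{4\chi_A^2}}+\dots
\end{equation}
For $q^2\ll|k_z|$ these are the two CMWs. At this order they stop propagating inside the paraboloid
\begin{equation}
|k_z|<\frac{\sigma_A}{2\,\mathcal CB}\sqrt{\frac{\chi_V}{\chi_A}}\;q^2,
\end{equation}
and deep inside it the less damped root joins the slow mode. The effect is lost if the momentum is frozen, since the vector charge then diffuses across the field as well. It is also distinct from the overdamping caused by dynamical electromagnetic fields \cite{Shovkovy}.

From \eqref{coef} and \eqref{tail} we obtain
\begin{equation}\label{neutral}
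\gamma=\frac{\mathcal C^2B^2}{\chi_V\sigma_A},\qquad
\delta J_V^0(t,\mathbf 0)\simeq\frac{\Gamma(3/4)}{16\pi^{3/2}}\,\frac{\chi_V^{5/4}\sigma_A^{1/2}B^{1/2}}{\mathcal C\,\eta_\perp^{3/4}}\;\frac{\Delta Q}{t^{5/4}} .
\end{equation}
Here $\gamma$ is entirely due to the anomaly.

\subsection{A Solvable Check}

At weak field we can test these results without using section \ref{sec3}. We take the Lab frame constitutive relations of \cite{ATN} and add the shear viscosity $\eta$, the bulk viscosity and the conductivities $\sigma$ and $\sigma_A$. We keep the full fluid velocity $\mathbf u$. The linearized currents are
\begin{eqnarray}
\mathbf J_V&=&\mathcal C\,\delta\mu_A\mathbf B+\sigma(\mathbf u\times\mathbf B-\nabla\delta\mu_V),\nonumber\\
\mathbf J_A&=&\mathcal C\,\delta\mu_V\mathbf B+\frac{T^2}{12}\nabla\times\mathbf u-\sigma_A\nabla\delta\mu_A .
\end{eqnarray}
Let $\Omega=(\nabla\times\mathbf u)_z$. The two charge equations and the curl of the momentum equation form a closed system:
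\begin{eqnarray}
(\sigma k^2-i\omega\chi_V)\,\delta\mu_V+\sigma B\,\Omega+i\mathcal CBk_z\,\delta\mu_A&=&0,\nonumber\\
(\sigma_Ak^2-i\omega\chi_A)\,\delta\mu_A+i\mathcal CBk_z\,\delta\mu_V&=&0,\\
(\sigma B^2+X)\,\Omega+\sigma Bq^2\,\delta\mu_V&=&0,\nonumber
\end{eqnarray}
where $X=\eta k^2-i\omega w$. Its dispersion relation is
\begin{equation}\label{exact}
-i\omega\chi_V+\sigma k_z^2+\frac{\sigma q^2X}{\sigma B^2+X}+\frac{\mathcal C^2B^2k_z^2}{\sigma_Ak^2-i\omega\chi_A}=0 .
\end{equation}

For $k_z\sim\omega\sim q^2\to0$, only the first and last terms survive, and we recover \eqref{cmw}. For $k_z\sim q^3$ and $\omega\sim q^4$, the leading terms are
\begin{equation}
-i\omega\chi_V+\frac{\eta q^4}{B^2}+\frac{\mathcal C^2B^2k_z^2}{\sigma_Aq^2}=0,
\end{equation}
which is \eqref{slow} with the $\gamma$ of \eqref{neutral}. The neglected terms are small when $q^2$ is below a constant times $B^2$. Since $q\sim(\kappa t)^{-1/4}$, the law \eqref{neutral} sets in at a time proportional to $B^{-2}$.

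Finally, setting $\mathcal C=0$ in \eqref{exact} gives $i\omega\chi_V\simeq\sigma k_z^2+\eta q^4/B^2$, and hence the decay \eqref{tail1}. \textbf{In a neutral plasma, the anomaly changes the decay of electric charge from $t^{-1}$ to $t^{-5/4}$.}

\section{Summary, Conclusion and Outlook}\label{sec7}

We have removed three restrictions on the gapless modes of \cite{ATN}: weak field, parallel propagation and absence of dissipation. Under (A1)--(A3), the spectrum is described at all angles by \eqref{fixed}, \eqref{cross} and \eqref{slow}. The boost \eqref{beta} carries it to the LL frame to all orders in the field.

The central result is the slow mode \eqref{slow}. Its quartic damping at $k_z=0$ was known. Its velocity and the singular term $\gamma k_z^2/q^2$ appear only away from that plane, and no expansion at a fixed angle captures them. They determine the late-time profile \eqref{profile} and the decay \eqref{tail}. They also show that, although the velocities of the modes depend on the frame, the longest-lived excitation in a vector field singles out the no-drag frame.

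Our analysis is linear and treats the field as external. Dynamical electromagnetism would screen the charge, and a violation of axial charge conservation would cut off the anomalous part of $\gamma$ at small $q$. In such systems our results can hold only in an intermediate range of times. We have also taken $\eta_\perp$ and $\Sigma'$ as inputs. Computing them from the collision integral of the Weyl gas would make the amplitude in \eqref{tail} fully explicit.

Two further questions seem natural. The slow mode may enhance the fluctuation corrections to transport coefficients, since it decays more slowly than ordinary diffusion. It would also be interesting to study non-parallel vector and axial magnetic fields, for which no boost preserves the background.

\section{Appendix}

\subsection{Normal Form of the Equations}

Put $y=q^2$, $\psi=\chi^{1/2}\phi$ and $L=\chi^{-1/2}M\chi^{-1/2}$. Then $\partial_t\psi=-L\psi$, with
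\begin{equation}
L=ik_zV+yD+L_2+O(r^3),\qquad L_2=k_z^2D_\parallel+ik_zyW+y^2K .
\end{equation}
All five matrices are real, because $L(-\bm k)=L(\bm k)^*$, and $V$ is symmetric. Let $e=\chi^{1/2}e_Q/\sqrt{\chi_Q}$, which is a unit vector. By \eqref{null}, \eqref{m} and (A3),
\begin{equation}
De=D^Te=0,\qquad D+D^T>0\ \text{ on } e^\perp,\qquad e\cdot Ve=v_*,\qquad e\cdot Ke=\kappa .
\end{equation}
Moreover, the symmetric part of $D_\parallel$ is positive definite on each eigenspace of $V$.

The vector $\bar g=(V-v_*)e=\chi^{-1/2}g/\sqrt{\chi_Q}$ lies in $e^\perp$. The equation $Dx=\bar g$ is solved by $x=\chi^{1/2}(0,\Sigma'^{-1}g)/\sqrt{\chi_Q}$, up to a multiple of $e$. Hence $\bar g\cdot D^{-1}\bar g=\gamma$, with the inverse taken on $e^\perp$.

We use the analytic perturbation theory of finite matrices \cite{Kato}. Below, $c$ and $C$ are positive constants independent of $t$ and $\bm k$. We first choose $\delta_1$ and $\delta_2$ small, and then $k_0$ small.

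\subsection{Bounds in the Three Regions for $g\neq0$}

\noindent$\bullet$ \textbf{Region I, $|k_z|\le\delta_1y$.} With $\varsigma=k_z/y$, the matrix
\begin{equation}
L/y=D+i\varsigma V+y\,(K+i\varsigma W+\varsigma^2D_\parallel)+O(y^2)
\end{equation}
is analytic in $(\varsigma,y)$ near the origin. The eigenvalue $0$ of $D$ is simple, and its other eigenvalues have positive real part. So $L/y$ has one eigenvalue $F$ near zero, analytic in $(\varsigma,y)$, with projector $\Pi=ee^T+O(|\varsigma|+y)$. Second order perturbation theory gives
\begin{equation}\label{F}
F=F_0+O\left(|\varsigma|^3+|\varsigma|y+y^2\right),\qquad F_0=iv_*\varsigma+\gamma\varsigma^2+\kappa y .
\end{equation}
Since $\omega_*=-iyF$, this proves \eqref{slow}. For small $\delta_1$ and $k_0$ we have ${\rm Re}\,F\ge c(\varsigma^2+y)$. A contour integral around the rest of the spectrum gives $\|e^{-tL}(1-\Pi)\|\le Ce^{-cyt}$.

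\medskip\noindent$\bullet$ \textbf{Region II, $\delta_1y\le|k_z|\le y/\delta_2$.} Here $L/r=L_\alpha+O(r)$, where $L_\alpha=i\alpha V+(1-|\alpha|)D$. The parameter $\alpha=k_z/r$ ranges over a compact set that excludes $0$ and $\pm1$. If $L_\alpha x=\lambda x$, then
\begin{equation}
2\,{\rm Re}\,\lambda\;|x|^2=(1-|\alpha|)\;x^\dagger(D+D^T)x\ge0 .
\end{equation}
Equality forces $x\propto e$. Then $e$ is an eigenvector of $V$, which contradicts $g\ne0$. (This is the argument of Shizuta and Kawashima \cite{SK}.) The spectrum of $L_\alpha$ thus lies strictly in the right half plane, and compactness gives $\|e^{-tL}\|\le Ce^{-crt}$.

\medskip\noindent$\bullet$ \textbf{Region III, $y\le\delta_2|k_z|$.} With $\tau=y/k_z$, we have $L/ik_z=V-i\tau D-ik_zD_\parallel+O(|\tau k_z|+k_z^2)$. A similarity transformation close to the identity makes this block diagonal with respect to the spectral projectors $P_j$ of $V$. The blocks of $L$ are
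\begin{equation}
iv_jk_z+y\,P_jDP_j+k_z^2\,P_jD_\parallel P_j+O\left(\frac{y^2}{|k_z|}+|k_z|^3\right).
\end{equation}
No eigenspace of $V$ contains $e$, so $P_jDP_j$ has a positive definite symmetric part on its block. The same is true of $P_jD_\parallel P_j$. The remainder is at most $C(\delta_2y+k_0k_z^2)$. The Hermitian part of each block therefore exceeds $c(y+k_z^2)$, and $\|e^{-tL}\|\le Ce^{-ck^2t}$.

\subsection{Late-Time Profile}

By these bounds, everything except the slow mode of region I is at most $Ce^{-ck^2t}$. It contributes $O(t^{-3/2})$ to $\psi(t,\mathbf x)$, uniformly in $\mathbf x$.

The initial data obey $\psi_0(\bm k)=\psi_0(0)+O(y^{1/2})$ in region I, and $e\cdot\psi_0(0)=\Delta Q/\sqrt{\chi_Q}$. Using \eqref{F}, we get
\begin{equation}\label{err}
\left|e^{-tyF}\,\Pi\psi_0(\bm k)-e^{-tyF_0}\,\frac{\Delta Q}{\sqrt{\chi_Q}}\,e\right|
\le C\left[|\varsigma|+y^{1/2}+ty\left(|\varsigma|^3+|\varsigma|y+y^2\right)\right]e^{-cty(\varsigma^2+y)} .
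\end{equation}
After the angular integration the measure is $\pi y\,dy\,d\varsigma$. Set $y=t^{-1/2}Y$ and $\varsigma=t^{-1/4}S$. For $t\ge1$, the integral of \eqref{err} is at most
\begin{equation}
Ct^{-3/2}\int_0^\infty Y\,dY\int dS\left(|S|+Y^{1/2}+Y|S|^3+Y^2|S|+Y^3\right)e^{-cY(S^2+Y)} .
\end{equation}
This is finite, since $\int dS\,|S|^ne^{-cYS^2}\propto Y^{-(n+1)/2}$ leaves only non-negative powers of $Y$.

It remains to extend the integral of $e^{-tyF_0}$ to all $\bm k$. The range $|\varsigma|>\delta_1$ adds at most
\begin{equation}
C\int_{|\varsigma|>\delta_1}d\varsigma\int_0^\infty y\,dy\;e^{-t\gamma\varsigma^2y}=O(t^{-2}),
\end{equation}
and the range $|\varsigma|\le\delta_1$, $|\bm k|>k_0$ adds an exponentially small term. This proves \eqref{asym} for $\phi$, and hence for $\tilde n$. The difference $\tilde n-J_Q^0$ carries an extra factor of $y$ and is $O(t^{-7/4})$.

\subsection{The Case $g=0$}

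Now $e$ and $e^\perp$ are both invariant under $V$ and $D$. Assume that $v_*$ is a simple eigenvalue of $V$. For $|\alpha|<1$, the spectrum of $L_\alpha$ on $e^\perp$ has positive real part. Hence $i\alpha v_*$ is a simple eigenvalue of $L_\alpha$ for every $\alpha\in[-1,1]$.

By compactness, $L$ has the eigenvalue $iv_*k_z+e\cdot L_2e+O(r^3)$, with projector $ee^T+O(r)$. This is \eqref{degenerate}, with $D_0=e\cdot D_\parallel e$ and $b=e\cdot We$. Its real part is at least $cr^2$. The other modes obey the bound $Ce^{-ck^2t}$ by the arguments above, applied on $e^\perp$.

Setting $(k_z,y)=t^{-1/2}(P,Y)$ and using dominated convergence, we obtain
\begin{equation}
\lim_{t\to\infty}t\;\delta J_Q^0(t,v_*t\,\hat{\mathbf z})=\frac{\Delta Q}{8\pi^2}\int_0^\infty dY\int dP\;e^{-D_0P^2-ibPY-\kappa Y^2}=\frac{\Delta Q}{16\pi\sqrt{D_0\kappa+b^2/4}},
\end{equation}
which is \eqref{tail1}.

\begin{thebibliography}{99}
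\bibitem{SonSurowka} D.~T.~Son and P.~Sur\'owka, Phys. Rev. Lett. {\bf 103}, 191601 (2009), arXiv:0906.5044.
\bibitem{NeimanOz} Y.~Neiman and Y.~Oz, JHEP {\bf 03}, 023 (2011), arXiv:1011.5107.
\bibitem{KharzeevYee} D.~E.~Kharzeev and H.-U.~Yee, ``Chiral magnetic wave,'' arXiv:1012.6026.
\bibitem{Yamamoto} N.~Yamamoto, ``Chiral Alfv\'en wave in anomalous hydrodynamics,'' arXiv:1505.05444.
\bibitem{RajagopalSadofyev} K.~Rajagopal and A.~V.~Sadofyev, ``Chiral drag force,'' arXiv:1505.07379.
\bibitem{StephanovYee} M.~A.~Stephanov and H.-U.~Yee, ``The no-drag frame for anomalous chiral fluid,'' arXiv:1508.02396.
\bibitem{SYY} M.~Stephanov, H.-U.~Yee and Y.~Yin, ``Collective modes of chiral kinetic theory in magnetic field,'' arXiv:1501.00222.
\bibitem{ATN} N.~Abbasi, F.~Taghinavaz and K.~Naderi, ``Hydrodynamic excitations from chiral kinetic theory and the hydrodynamic frames,'' arXiv:1712.06175.
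\bibitem{AADT} N.~Abbasi, D.~Allahbakhshi, A.~Davody and S.~F.~Taghavi, ``Hydrodynamic excitations in hot QCD plasma,'' arXiv:1612.08614.
\bibitem{Kalaydzhyan} T.~Kalaydzhyan and E.~Murchikova, ``Thermal chiral vortical and magnetic waves: new excitation modes in chiral fluids,'' arXiv:1609.00024.
\bibitem{HK} J.~Hernandez and P.~Kovtun, ``Relativistic magnetohydrodynamics,'' arXiv:1703.08757.
\bibitem{Ammon17} M.~Ammon, M.~Kaminski, R.~Koirala, J.~Leiber and J.~Wu, ``Quasinormal modes of charged magnetic black branes \& chiral magnetic transport,'' arXiv:1701.05565.
\bibitem{Ammon20} M.~Ammon, S.~Grieninger, J.~Hernandez, M.~Kaminski, R.~Koirala, J.~Leiber and J.~Wu, ``Chiral hydrodynamics in strong external magnetic fields,'' arXiv:2012.09183.
\bibitem{Hoult} R.~E.~Hoult, ``Causal theories of relativistic hydrodynamics,'' arXiv:2509.22862.
\bibitem{GLN} A.~Gromov, A.~Lucas and R.~M.~Nandkishore, ``Fracton hydrodynamics,'' arXiv:2003.09429.
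\bibitem{Stewartson} K.~Stewartson, J. Fluid Mech. {\bf 3}, 17 (1957).
\bibitem{MooreSaffman} D.~W.~Moore and P.~G.~Saffman, Phil. Trans. R. Soc. A {\bf 264}, 597 (1969).
\bibitem{FujiiWatanabe} M.~Fujii and K.~Watanabe, ``Global strong solutions to the compressible Navier--Stokes--Coriolis system for large data,'' arXiv:2411.02701.
\bibitem{Banerjee} N.~Banerjee {\it et al.}, ``Constraints on fluid dynamics from equilibrium partition functions,'' arXiv:1203.3544.
\bibitem{JLY} K.~Jensen, R.~Loganayagam and A.~Yarom, JHEP {\bf 02}, 088 (2013), arXiv:1207.5824.
\bibitem{KM} L.~P.~Kadanoff and P.~C.~Martin, Ann. Phys. {\bf 24}, 419 (1963).
\bibitem{Shovkovy} I.~A.~Shovkovy, D.~O.~Rybalka and E.~V.~Gorbar, ``The overdamped chiral magnetic wave,'' arXiv:1811.10635.
\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1966), chapter II.
\bibitem{SK} Y.~Shizuta and S.~Kawashima, Hokkaido Math. J. {\bf 14}, 249 (1985).
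\end{thebibliography}

\end{document}
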